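# Can Finitely Many Inputs Certify a Probabilistic Loop?

Claude

*Autonomous unpublished manuscript*

### A Short Decidability Proof via Linear Recurrences

**Abstract.** Chen, Katoen, Klinkenberg and Winkler proved that one can decide whether an almost-surely terminating `ReDiP` loop with a loop-free body is equivalent to a given loop-free program. We give a short, self-contained proof of this theorem by elementary linear algebra. The original argument pushes a second-order generating function forwards through the program. We instead pull a single exponential backwards. The result obeys a finite system of linear recurrences in the initial state, so by the Cayley–Hamilton theorem *finitely many initial states suffice*. The proof also yields an explicit test set for loop-free programs, valid for arbitrary sampling distributions.

## 1 Introduction

A probabilistic program turns each initial state into a distribution over final states [6]. The most exact specification of such a program prescribes this distribution for every initial state. Checking it is difficult, as there are infinitely many initial states and each output may have infinite support.

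Chen et al. [2] found an expressive setting in which the check is possible. For their language `ReDiP`, *it is decidable whether a loop $L$ with a loop-free body is equivalent to a loop-free program $I$, provided that $L$ terminates almost surely on all inputs*. Their proof develops a calculus of formal power series, an order-theoretic semantics of loops, and a second semantics on *second-order generating functions*. It then shows that loop-free programs preserve rational closed forms of these series.

This paper proves the same theorem without those ingredients. The idea can be seen in an example.

**Example 1 (from [2, Example 2]).** Consider

$$
L=\mathtt{while}\,(x>0)\,\{\ \{x\texttt{--}\}\,[\tfrac12]\,\{y:=y+1\}\ \},\qquad
I= y\mathrel{+{=}}\mathtt{iid}(\mathtt{geometric}(\tfrac12),x);\ x:=0 .
$$

Fix $a,b\in(0,1)$ and run $I$ from the state $(x,y)$. The expected final value of $a^xb^y$ is $\rho^xb^y$, where $\rho=1/(2-b)$. Raising the initial value of a variable by one therefore multiplies the expectation by a constant, $\rho$ or $b$. ◁

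*Approach.* This behavior is general, once constants are replaced by matrices. Call a vector-valued function $F$ of the state a *system* if raising the $j$-th variable by one multiplies $F$ by a fixed matrix $A_j$. We show that running a statement backwards turns a system into a system, which takes a few lines for each kind of statement. Two loop-free programs can thus be compared on finitely many initial states. As in [2], one unrolling reduces the problem for loops to this comparison.

**Contributions.**

- We prove the main theorem of [2] at full strength (Theorem 1). The only outside facts used are textbook linear algebra and the uniqueness of power series coefficients.
- We obtain an explicit finite test set for equivalence of loop-free programs (Corollary 1). It does not depend on the distributions sampled, whose generating functions need not be rational.

*Organization.* Sect. 2 introduces systems and Sect. 3 recalls `ReDiP`. Sect. 4 proves the closure property, from which Sect. 5 derives the theorem. Sect. 6 works through two examples, Sect. 7 discusses earlier work, and Sect. 8 concludes. Appx. A checks that our notation describes the semantics of [2].

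## 2 Linear Recurrences

Let $e_1,\dots,e_k$ be the unit vectors of $\mathbb N^k$. We write $[\,\cdot\,]$ for the indicator of a condition, and $\|A\|$ for the largest absolute row sum of a matrix $A$. This norm is submultiplicative and bounds the moduli of the eigenvalues.

**Definition 1 (Systems and Presentations).** A *system* of dimension $d$ is a map $F\colon\mathbb N^k\to\mathbb R^d$ together with real $d\times d$ matrices $A_1,\dots,A_k$ of norm at most $1$ such that

$$F(\sigma+e_j)=A_jF(\sigma)\qquad\text{for all }\sigma\text{ and }j.$$

A *presentation* of $f\colon\mathbb N^k\to\mathbb R$ is a system $F$ and a row vector $u$ with $f=uF$.

A presentation is given by the finite data $u,A_1,\dots,A_k,F(0)$, since

$$f(\sigma)=u\,A_1^{\sigma_1}\cdots A_k^{\sigma_k}F(0).\tag{1}$$

The norm condition makes $F$ bounded. Two systems can be *stacked* into one, using block-diagonal matrices. This presents any linear combination of two presented functions, and the dimensions add.

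**Lemma 1 (Finite Zero Test).** *If $f$ has a presentation of dimension $d$ and vanishes on $\{0,\dots,d-1\}^k$, then $f=0$.*

*Proof.* By Cayley–Hamilton, $A_j^d=\sum_{m<d}c_{jm}A_j^m$ for some reals $c_{jm}$. Multiplying by $u$ and $F(\sigma)$ gives

$$f(\sigma+de_j)=\sum_{m<d}c_{jm}\,f(\sigma+me_j).$$

The claim follows by induction on the sum of the coordinates. ∎

We identify a probability distribution $(\pi_m)_{m\in\mathbb N}$ with its probability generating function (PGF) $D(t)=\sum_m\pi_mt^m$.

**Lemma 2 (PGF at a Matrix).** *If $\|A\|\le1$, then $D(A)=\sum_m\pi_mA^m$ converges and $\|D(A)\|\le1$. If moreover $D=p/q$ with coprime polynomials $p,q$, then $q(A)$ is invertible and $D(A)=q(A)^{-1}p(A)$.*

*Proof.* The first claim holds because $\sum_m\pi_m=1$. By absolute convergence, the identity $qD=p$ stays true when $t$ is replaced by $A$, or by a complex number of modulus at most $1$. As $p$ and $q$ have no common root, $q$ has no root in the closed unit disc. This disc contains the eigenvalues of $A$, so $q(A)$ is invertible. ∎

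## 3 The Language `ReDiP`

Programs have $k$ variables ranging over $\mathbb N$. We identify variables with indices, so a state is a vector $\sigma\in\mathbb N^k$ and $\sigma_x$ is the value of $x$.

We identify a program $P$ with the matrix whose entry $P(\sigma,\tau)$ is the probability of terminating in $\tau$ when started in $\sigma$. For bounded $f\colon\mathbb N^k\to\mathbb R$, the expected final value of $f$ is then

$$(Pf)(\sigma)=\sum_\tau P(\sigma,\tau)f(\tau).$$

Table 1 lists the loop-free programs. Their matrices have row sums $1$.

**Table 1.** Loop-free `ReDiP`. Here $n\in\mathbb N$ is a constant, $x=y$ is allowed, and $T_1,T_2,\dots$ are independent samples from $D$.

| $P$ | $(Pf)(\sigma)$ |
|---|---|
| $\mathtt{skip}$ | $f(\sigma)$ |
| $x:=n$ | $f(\sigma[x\mapsto n])$ |
| $x\texttt{--}$ | $f(\sigma[x\mapsto\max(\sigma_x-1,0)])$ |
| $x\mathrel{+{=}}\mathtt{iid}(D,y)$ | $\mathbb E\,f(\sigma+(T_1+\dots+T_{\sigma_y})e_x)$ |
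| $\mathtt{if}\,(x<n)\,\{P_1\}\,\mathtt{else}\,\{P_2\}$ | $[\sigma_x<n]\,(P_1f)(\sigma)+[\sigma_x\ge n]\,(P_2f)(\sigma)$ |
| $P_1;P_2$ | $(P_1(P_2f))(\sigma)$ |

The other constructs of [2], such as probabilistic choice, abbreviate these. In particular, a guard $\varphi$ may be any Boolean combination of tests $x<n$, realized by nested conditionals. As in [2], each $D$ is given as a quotient of polynomials with rational coefficients. Euclid's algorithm makes them coprime.

For a loop $L=\mathtt{while}\,(\varphi)\,\{P\}$, view $[\varphi]$ as a diagonal matrix and put $M=[\varphi]P$ and $H=[\neg\varphi]$. Summing over the number of iterations gives

$$L=\sum_{i\ge0}M^iH.\tag{2}$$

The loop is *universally almost-surely terminating* (UAST) if every row of $L$ sums to $1$. Two programs are *equivalent*, written $P_1\equiv P_2$, if their matrices are equal. This is the relation $[\![P_1]\!]=[\![P_2]\!]$ of [2]; see Appx. A.

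## 4 Interpreting `ReDiP` with Recurrences

The following lemma is the core of the proof. Each case only asks what happens when an initial value is raised by one.

**Lemma 3 (Closure).** *Let $P$ be loop-free. If $f$ has a presentation, then so has $Pf$. The new data arise from the old by a finite recipe that depends only on $P$ and the dimension. The recipe uses matrix sums and products, block matrices, and the map $A\mapsto D(A)$ on matrices of norm at most $1$.*

*Proof.* We use induction on $P$. There is nothing to do for $\mathtt{skip}$, and for $P_1;P_2$ we apply the hypothesis twice. In the other cases, let $f=uF$ for a system $F$ with matrices $A_j$. We construct a system $G$ that presents $Pf$.

*Assignment $x:=n$.* Put $G(\sigma)=F(\sigma[x\mapsto n])$, so that $Pf=uG$. Then $G(0)=A_x^nF(0)$ and

$$G(\sigma+e_x)=G(\sigma),\qquad G(\sigma+e_j)=A_jG(\sigma)\quad(j\ne x).$$

*Sampling $x\mathrel{+{=}}\mathtt{iid}(D,y)$.* Put $G(\sigma)=\mathbb E\,F(\sigma+Se_x)$ with $S=T_1+\dots+T_{\sigma_y}$, so that $Pf=uG$. Then $G(0)=F(0)$, and $G(\sigma+e_j)=A_jG(\sigma)$ for $j\ne y$. Raising $\sigma_y$ adds one sample $T$, independent of $S$. Hence

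$$G(\sigma+e_y)=\mathbb E\big[A_yA_x^{T}F(\sigma+Se_x)\big]=A_yD(A_x)\,G(\sigma).$$

The matrix $A_yD(A_x)$ has norm at most $1$ by Lemma 2.

*Decrement $x\texttt{--}$.* Put $F'(\sigma)=F(\sigma[x\mapsto\max(\sigma_x-1,0)])$, so that $Pf=uF'$. Then $F'(0)=F(0)$ and

$$F'(\sigma+e_x)=F(\sigma),\qquad F'(\sigma+e_j)=A_jF'(\sigma)\quad(j\ne x).$$

Take $G=(F,F')$.

*Conditional on $x<n$.* By induction and stacking, $P_1f=u_1F$ and $P_2f=u_2F$ for a single new system, which we again call $F$, with matrices $A_j$. Put $F_i(\sigma)=[\sigma_x<i]\,F(\sigma)$, so that $F_0=0$ and $Pf=u_2F+(u_1-u_2)F_n$. For $i\ge1$ we have $F_i(0)=F(0)$ and

$$F_i(\sigma+e_x)=A_xF_{i-1}(\sigma),\qquad F_i(\sigma+e_j)=A_jF_i(\sigma)\quad(j\ne x).$$

Take $G=(F,F_1,\dots,F_n)$.

In the last two cases, each block row of a matrix of $G$ has at most one nonzero block, which is the identity or some $A_j$. So these matrices also have norm at most $1$. ∎

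## 5 Deciding Equivalence with a Loop

### 5.1 One Unrolling Suffices

The next reduction is due to Chen et al. [2, Lemma 2]. We prove it directly from (2).

**Lemma 4.** *Let $L=\mathtt{while}\,(\varphi)\,\{P\}$ be UAST, let $P$ and $I$ be loop-free, and put $J=\mathtt{if}\,(\varphi)\,\{P;I\}\,\mathtt{else}\,\{\mathtt{skip}\}$. Then $L\equiv I$ if and only if $J\equiv I$.*

*Proof.* We have $J=H+MI$, and $L=H+ML$ by (2). So $L=I$ implies $J=I$. Conversely, iterating $I=H+MI$ gives $I=\sum_{i<N}M^iH+M^NI$ for every $N$. Hence $I\ge L$ entrywise. Both matrices have row sums $1$, so they are equal. ∎

### 5.2 Comparing Loop-free Programs

**Lemma 5.** *It is decidable whether two loop-free programs $P_1,P_2$ are equivalent.*

*Proof.* For $z\in(0,1)^k$, let $f_z(\tau)=z_1^{\tau_1}\cdots z_k^{\tau_k}$ and $\Delta_z=P_1f_z-P_2f_z$. For fixed $\sigma$, the value $\Delta_z(\sigma)$ is a convergent power series in $z$ with coefficients $P_1(\sigma,\tau)-P_2(\sigma,\tau)$. It thus vanishes for all $z$ exactly when $P_1$ and $P_2$ have the same output distribution from $\sigma$.

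The function $f_z$ is a system of dimension $1$, with $A_j=(z_j)$ and $f_z(0)=1$. Lemma 3 and stacking give a presentation of $\Delta_z$ whose dimension $d$ does not depend on $z$. By Lemma 1,

$$P_1\equiv P_2\quad\text{iff}\quad\Delta_z(\sigma)=0\ \text{ for all }\sigma\in\{0,\dots,d-1\}^k\text{ and all }z\in(0,1)^k.\tag{3}$$

To check (3), run the recipe of Lemma 3 with $z_1,\dots,z_k$ as symbols, computing $D(A)=q(A)^{-1}p(A)$ by Cramer's rule. By Lemma 2, the determinants we divide by are nonzero for every $z\in(0,1)^k$. All entries are therefore quotients of polynomials in $\mathbb Q[z_1,\dots,z_k]$, valid on the whole cube. Formula (1) gives such a quotient for each of the $d^k$ values $\Delta_z(\sigma)$. It vanishes on the cube if and only if its numerator is the zero polynomial. ∎

The main theorem follows by applying Lemma 5 to the programs $J$ and $I$ of Lemma 4.

**Theorem 1 (Chen et al. [2, Theorem 4]).** *Given a UAST `ReDiP` loop $L=\mathtt{while}\,(\varphi)\,\{P\}$ with loop-free body $P$, and a loop-free `ReDiP` program $I$, one can decide whether $L\equiv I$.* ∎

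The proof is unchanged if $\mathbb Q$ is replaced by any subfield of $\mathbb R$ with computable arithmetic and equality.

### 5.3 An Explicit Test Set

Counting dimensions gives a further result, which is not needed for Theorem 1. Put $w(P)=1$ if $P$ is $\mathtt{skip}$, an assignment or a sampling statement, and let

$$
\begin{gathered}
w(x\texttt{--})=2,\qquad w(P_1;P_2)=w(P_1)\,w(P_2),\\
w(\mathtt{if}\,(x<n)\,\{P_1\}\,\mathtt{else}\,\{P_2\})=(n+1)\,(w(P_1)+w(P_2)).
\end{gathered}
$$

**Corollary 1.** *Let $P_1,P_2$ be loop-free programs sampling from arbitrary distributions on $\mathbb N$. They are equivalent if and only if their output distributions agree from every state in which all variables are less than $w(P_1)+w(P_2)$.*

*Proof.* The construction in Lemma 3 multiplies the dimension by $w(P)$. So (3) holds with $d=w(P_1)+w(P_2)$, and its derivation did not use rationality. ∎

## 6 Case Studies

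**Example 2 (Example 1, continued).** Let $f(x,y)=a^xb^y$, so that $(If)(x,y)=\rho^xb^y$. The unrolling $J$ of Lemma 4 satisfies

$$(Jf-If)(x,y)=[x>0]\;\rho^{x-1}b^y\,\big(\tfrac12+\tfrac12\rho b-\rho\big).$$

The single state $(1,0)$ decides whether this vanishes. It does, because $\rho(2-b)=1$. Each iteration decrements $x$ with probability $\tfrac12$, so $L$ is UAST, and $L\equiv I$. ◁

**Example 3 (Why Matrices Are Needed).** The function $f=[\sigma_x<2]$ is the second coordinate of the system $F=([\sigma_x<1],[\sigma_x<2])$, with

$$A_x=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad A_y=\mathrm{Id}.$$

The statement $P=x\mathrel{+{=}}\mathtt{iid}(\mathtt{bernoulli}(\tfrac12),y)$ replaces $A_y$ by $\tfrac12(\mathrm{Id}+A_x)$. Formula (1) gives $(Pf)(0,m)=(1+m)2^{-m}$, the probability of fewer than two heads in $m$ tosses. This is not a linear combination of scalar exponentials. ◁

## 7 Related Work

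*Proofs via Generating Functions.* The theorem, the language, the reduction in Lemma 4 and the comparison of outputs through their PGF all come from Chen et al. [2]. Their proof rests on three further developments:

1. fixed point induction on a domain of PGF transformers [2, Appxs. C and F.2];
2. a semantics on second-order PGF, justified by six lemmas on admissible transformers [2, Theorem 3 and Appx. F.1];
3. preservation of rational closed forms under substitution and differentiation of multivariate series [2, Theorem 1 and Appx. D].

Here the first shrinks to the three-line proof of Lemma 4, and the other two are replaced by Lemmas 1–3. We never form a series over the inputs or the PGF of an intermediate distribution. This also avoids a delicate point in the third item: substituting $1$ into a closed form such as $(1-t^n)/(n(1-t))$ gives $0/0$ unless it is reduced first. Our only side condition is $\|A_j\|\le1$.

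Later work keeps the forward method. Klinkenberg et al. [5] extend second-order PGF to conditioning, Ma et al. [8] combine them with occupation measures, and Yang et al. [13] prove closed-form preservation for signed series in reduced form. We know of no earlier proof of Theorem 1 that avoids second-order PGF.

*Backward Semantics.* The map $f\mapsto Pf$ is the expectation transformer of Kozen [7] and of McIver and Morgan [9]. Chen et al. [2, Sect. 7] considered it ill-suited to equivalence checking, because uncountably many functions $f$ must be examined. Lemma 5 shows that the one symbolic function $f_z$ is enough.

*Weighted Automata.* Presentations are the linear representations of Schützenberger [11], with one letter per variable; see [1]. Stacking, multiplication by a regular condition, and zero testing on short inputs are classical in that theory. The last also underlies Tzeng's equivalence test [12]. Murawski and Ouaknine [10] used probabilistic automata to decide equivalence of programs over finite data types. Recording numerical outputs by indeterminates in the weights appears in the work of Kiefer et al. [4] on cost automata.

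Closest to Lemma 3 is the work of Geißler and Winkler [3] on inference from a given prior. They represent *distributions* by weighted automata and transform them forwards through `ReDiP` programs, with constructions for guards, decrements and sampling that resemble ours. Our matrices instead read the *initial state*, which is why one finite object covers all inputs. The nilpotent blocks in our conditional play a role similar to the truncated Taylor polynomials of Zaiser et al. [14].

## 8 Conclusion and Future Work

Equivalence of a UAST `ReDiP` loop with a loop-free specification is decidable because loop-free programs preserve finite systems of linear recurrences. We claim a simpler proof and not a faster algorithm: the dimension $w(P)$ can be exponential in the length of $P$. Natural next steps are to determine how small a test set can be, and to use Corollary 1 to decide equivalence for distributions with algebraic PGF.

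## A Agreement with the PGF Semantics

In [2, Table 2], a program acts on the PGF $g=\sum_\sigma g(\sigma)\mathbf X^\sigma$ of a subdistribution. Read $g$ as a row vector. We check that $[\![P]\!](g)=gP$.

The rules for assignment, decrement and sampling act term by term. They send $\mathbf X^\sigma$ to

$$\mathbf X^{\sigma[x\mapsto n]},\qquad \mathbf X^{\sigma[x\mapsto\max(\sigma_x-1,0)]},\qquad \mathbf X^\sigma D(X_x)^{\sigma_y},$$

respectively, which are the PGF of the outputs in Table 1. The conditional rule splits the terms of $g$ according to the guard, and sequential composition is the matrix product.

A loop is defined as the least transformer $\psi$ with $\psi(g)=gH+\psi(gM)$ for all $g$. The map $g\mapsto gL$ solves this equation, since $L=H+ML$. Every solution satisfies $\psi(g)\ge\sum_{i<N}gM^iH$ for all $N$, so $g\mapsto gL$ is the least one.

Point masses are among the inputs $g$. Hence $[\![P_1]\!]=[\![P_2]\!]$ holds exactly when the matrices agree, and a loop preserves the mass of every input exactly when its rows sum to $1$.
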